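\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Coideals of zero divisors]{COIDEALS OF ZERO DIVISORS AND A SHARP RANK BOUND IN FINITE-DIMENSIONAL HOPF ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We answer in the negative Skryabin's question whether every nonzero one-sided coideal of a finite-dimensional Hopf algebra $H$ contains an invertible element. We exhibit over any field a bicrossproduct of dimension $72$ with a $3$-dimensional right coideal of zero divisors. We also find the exact extent of the failure. Over an infinite field every nonzero one-sided coideal contains an element $x$ with $\dim Hx>\frac12\dim H$, and the constant $\frac12$ cannot be improved, even for semisimple Hopf algebras over $\C$. We remark on invertible matrices with entries in a coideal, which exist over infinite fields but not with bounded size.
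\end{abstract}

\maketitle

\section{Introduction}

A right coideal in the algebra of functions on a finite group is a space of functions stable under right translation. If it is nonzero then its members have no common zero, so over an infinite field a generic member is invertible. In a group algebra, or in any pointed Hopf algebra, a nonzero right coideal contains an invertible element for a different reason: it contains a group-like element. In an arbitrary Hopf algebra, a nonzero right coideal still generates the whole algebra as a right ideal.

Whether it must also contain a non-zero-divisor came up in Skryabin's work \cite{Sk} on the Abe-Kanno theorem, which describes the homogeneous spaces of a Hopf algebra by subalgebras of its quotient ring. One step of that theory has a short proof when the simple factors of the quotient ring are skew fields, and a much longer one in general. Skryabin asks whether the hypothesis of \cite[Lemma~5.6]{Sk} holds more widely, and notes that it would put a non-zero-divisor in every nonzero right coideal. He then poses the finite-dimensional case as \cite[Question~5.7]{Sk}: does every nonzero one-sided coideal of a finite-dimensional Hopf algebra $H$ contain an invertible element?

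In this paper we show that the answer is no, and we determine how much of the statement survives. We measure an element $x\in H$ by its normalised rank
\[ \rho(x)=\frac{\dim Hx}{\dim H},\]
which equals $1$ precisely when $x$ is invertible. Our main result (Theorems~\ref{lower} and~\ref{sharp}) is that over any infinite field
\begin{equation}\label{main}
\inf_{H,V}\ \max_{x\in V}\ \rho(x)=\frac12,
\end{equation}
where $V$ runs over the nonzero one-sided coideals of all finite-dimensional Hopf algebras $H$. The infimum is not attained. In characteristic zero it is unchanged if we allow only semisimple $H$.

The question is of interest when the field is large. Over the field with two elements, the functions on $\Z_3$ with sum zero already form a coideal without invertible elements, but this effect disappears on extending the field. Our examples work over every field. Their source is the difference between the commutative and the noncommutative rank of a space of matrices. Fortin and Reutenauer \cite{FR}, using an argument of Flanders \cite{Fl}, showed that these ranks differ by a factor of at most $2$. Derksen and Makam \cite{DM2} showed that the factor is always less than $2$, and that exterior multiplication $\Lambda^n\C^{2n+1}\to\Lambda^{n+1}\C^{2n+1}$ brings it arbitrarily close to $2$. This linear algebra is theirs. What we have to prove is that a coideal always has full noncommutative rank, and that the extremal spaces of matrices can be made to fill almost all of the regular representation of a coideal.

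Section~2 contains the general theory. We show that a nonzero coideal never decreases the dimension of a subspace of a module (Proposition~\ref{noshrink}), and deduce the lower bound in (\ref{main}). The proof shows that a canonical extremal subspace is a Hopf submodule. Extremal subspaces for submodular functions are familiar from Harder-Narasimhan theory, and Bartholdi \cite{Ba} has used them for module coalgebras over cocommutative Hopf algebras.

Section~3 turns to the bicrossproduct Hopf algebras of \cite{Kac,Ta,Ma}. We describe certain of their coideals by invariant kernels on a finite homogeneous space, and express $\rho$ as an average over the group (Proposition~\ref{average}). A space with six points gives the counterexample of dimension $72$ (Theorem~\ref{small}).

For sharpness we need nearly all terms of this average to be small. Section~4 reduces this to a problem about two subgroups acting freely on a finite set (Proposition~\ref{glue}), and Section~5 solves that problem using exterior multiplication. The appendix treats matrices with entries in a coideal. We do not determine the least dimension of a counterexample.

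\subsection*{Preliminaries}

We work over a field $k$, which is arbitrary unless stated otherwise. All Hopf algebras and modules are finite-dimensional, and modules are right modules. We write $\Delta h=h_{(1)}\tens h_{(2)}$, $\eps$ and $S$ for the coproduct, counit and antipode. The antipode is bijective \cite{LS}.

A right coideal is a subspace $V\subseteq H$ with $\Delta V\subseteq V\tens H$. A left coideal of $H$ is a right coideal of the Hopf algebra $H^{\rm cop}$, which has the same product. Hence it is enough to treat right coideals, both for the positive results and for the examples.

If $V$ is a nonzero right coideal then $\eps(V)\ne0$, because $x=\eps(x_{(1)})x_{(2)}$. Since $\eps(x)1=(S^{-1}x_{(2)})x_{(1)}\in HV$ for $x\in V$, we have
\begin{equation}\label{generate}
HV=H.
\end{equation}
Here and below, a product of subspaces means the span of the products. In particular, a left ideal which is also a right coideal is $0$ or $H$. We also recall that $H\tens H$, with $H$ acting through $\Delta$, is a free module of rank $\dim H$. Indeed, $a\tens b\mapsto ab_{(1)}\tens b_{(2)}$ intertwines the action on the second factor with this action, and has inverse $a\tens b\mapsto aSb_{(1)}\tens b_{(2)}$.

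A matrix $X\in M_d(H)$ acts on the row vectors $H^d$, and we set
\[\rho(X)=\frac{\dim H^dX}{d\dim H}.\]
Then $X$ is invertible if $\rho(X)=1$, and is a zero divisor otherwise.

Finally, a \emph{kernel} on a set $Y$ is a function on $Y\times Y$ with values in $k$ or in $M_d(k)$. It is invariant under a group acting on $Y$ if it is invariant under the diagonal action. An action is \emph{regular} if it is free and transitive. We write $\Z_r$ for the cyclic group of order $r$.

\section{Rank of a coideal in a general Hopf algebra}

We start with a construction that makes sense for any subspace $V\subseteq H$. For a subspace $U$ of a module $M$, let
\[ \delta(U)=\dim U-\dim UV,\qquad \delta_M=\max_{U\subseteq M}\delta(U)\ge0.\]

\begin{lemma}\label{extremal}
There is a largest subspace $U_M\subseteq M$ with $\delta(U_M)=\delta_M$. One has
\[ \delta_{M\oplus N}=\delta_M+\delta_N,\qquad U_{M\oplus N}=U_M\oplus U_N,\]
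and every module map $M\to N$ sends $U_M$ into $U_N$.
\end{lemma}
\begin{proof}
From $(U+U')V=UV+U'V$ and $(U\cap U')V\subseteq UV\cap U'V$ we get
\[ \delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U').\]
Hence the sum of two subspaces maximising $\delta$ again maximises $\delta$, and $U_M$ exists.

Let $U\subseteq M\oplus N$ and let $p$ be the projection to $N$. We have $(U\cap M)V\subseteq UV\cap M$ and $p(UV)=p(U)V$, so
\[ \delta(U)\le\delta(U\cap M)+\delta(p(U))\le\delta_M+\delta_N.\]
Equality holds for $U=U_M\oplus U_N$. Whenever it holds, $p(U)$ maximises $\delta$ in $N$ and so lies in $U_N$. The same applies to the other projection. This proves the two formulae.

If $f:M\to N$ is a module map, then $(a,b)\mapsto(a,b+f(a))$ is an automorphism of $M\oplus N$. It therefore preserves $U_M\oplus U_N$, which gives $f(U_M)\subseteq U_N$.
\end{proof}

We now bring in the coproduct.

\begin{propos}\label{noshrink}
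Let $V$ be a nonzero right coideal of $H$. Then $\dim UV\ge\dim U$ for every subspace $U$ of every module $M$.
\end{propos}
\begin{proof}
We first take $M=H$. Left multiplications are module maps, so $U_H$ is a left ideal by Lemma~\ref{extremal}. Let $H$ act on $H\tens H$ through $\Delta$. This module is free of rank $\dim H$, so the lemma also gives
\[ \delta_{H\tens H}=\delta_H\dim H,\qquad \dim U_{H\tens H}=\dim U_H\dim H.\]
Since $V$ is a right coideal, $(U_H\tens H)V\subseteq U_HV\tens H$, and hence $\delta(U_H\tens H)\ge\delta_H\dim H$. Thus $U_H\tens H$ maximises $\delta$ and lies in $U_{H\tens H}$. The two spaces have the same dimension, so they are equal.

Now $\Delta:H\to H\tens H$ is a module map, whence
\[\Delta U_H\subseteq U_{H\tens H}=U_H\tens H.\]
So $U_H$ is a right coideal as well as a left ideal, and it is $0$ or $H$. We have $\delta(0)=0$, and $\delta(H)=0$ by (\ref{generate}). Therefore $\delta_H=0$, and $\delta_{H^r}=0$ for all $r$.

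For general $M$, choose a surjective module map $p:H^r\to M$. Then $p^{-1}(U)V\subseteq p^{-1}(UV)$, so $\delta(U)\le\delta(p^{-1}(U))\le0$.
\end{proof}

In the language of \cite{FR,IQS}, this says that $V$ has full noncommutative rank on every module. To pass to a single element we use the following form of the bound in \cite{Fl,FR,DM2}. We include the short proof.

\begin{lemma}\label{half}
Let $k$ be infinite and let $M,N$ be vector spaces of the same dimension $n\ge1$. Let $\CX\subseteq{\rm Hom}(M,N)$ be a subspace with $\dim\CX(U)\ge\dim U$ for all subspaces $U\subseteq M$. Then some element of $\CX$ has rank greater than $n/2$.
\end{lemma}
\begin{proof}
We use induction on $n$. Let $x\in\CX$ have maximal rank $r$. Choose bases in which $x$ and a general $y\in\CX$ take the form
\[ x=\begin{pmatrix}1_r&0\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}A&B\\C&D\end{pmatrix}.\]
Since $x+\lambda y$ has rank at most $r$, we have $\lambda D=\lambda^2C(1+\lambda A)^{-1}B$ for all but finitely many $\lambda\in k$. This is then an identity of rational functions, and its lowest terms give $D=0$ and $CB=0$. The first equation says that $\CX(\ker x)\subseteq\im x$, so $n-r\le r$.

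Suppose that $n=2r$. Then $1\le r<n$ and $\CX(\ker x)=\im x$. The blocks $B$ are the restrictions $\ker x\to\im x$, and they satisfy the hypothesis of the lemma. The blocks $C$ are the induced maps $M/\ker x\to N/\im x$. These also satisfy it, because $U\supseteq\ker x$ implies $\CX(U)\supseteq\im x$. By induction, each of the conditions $\rank B>r/2$ and $\rank C>r/2$ defines a nonempty Zariski open subset of $\CX$. As $k$ is infinite, some $y$ satisfies both. This contradicts $CB=0$.
\end{proof}

\begin{theorem}\label{lower}
Let $k$ be infinite, $V$ a nonzero one-sided coideal of $H$, and $M$ a nonzero module. Then some $x\in V$ has $\dim Mx>\frac12\dim M$. In particular, some $x\in V$ has $\rho(x)>\frac12$.
\end{theorem}
\begin{proof}
By Proposition~\ref{noshrink}, Lemma~\ref{half} applies to the operators by which $V$ acts on $M$.
\end{proof}

\begin{corol}\label{low}
Let $k$ be infinite. A nonzero one-sided coideal $V$ contains an invertible element if $\dim V\le2$, or if all simple $H$-modules have dimension at most $2$.
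\end{corol}
\begin{proof}
Suppose that $V$ is spanned by $x,y$ and has no invertible element. Then the determinant of right multiplication by $x+\lambda y$ is the zero polynomial in $\lambda$. So there is $u=\sum_j u_j\lambda^j\in H[\lambda]$ with $u_0\ne0$ and $u(x+\lambda y)=0$. This means that $u_0x=0$ and $u_jy=-u_{j+1}x$. For the span $U$ of the $u_j$ we find $UV=Ux$ and $\dim Ux<\dim U$, contrary to Proposition~\ref{noshrink}.

In the second case, Theorem~\ref{lower} shows that for each simple module a nonempty Zariski open subset of $V$ acts invertibly on it. There are finitely many simple modules, so some $x\in V$ acts invertibly on all of them, and hence on $H$.
\end{proof}

\section{Bicrossproducts and a coideal of zero divisors in dimension 72}

Let $\Sigma$ be a finite group acting on a set $\Omega$, and let $F\subseteq\Sigma$ be a subgroup acting regularly. Fix $o\in\Omega$, with stabiliser $P\subseteq\Sigma$. Then $\Sigma=FP$ and $F\cap P=1$, so for $g\in P$ and $x\in F$ we can write uniquely
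\[ gx=(g\la x)(g\ra x),\qquad g\la x\in F,\quad g\ra x\in P.\]
Here $\la$ is a left action of $P$ on the set $F$. The associated bicrossproduct \cite{Kac,Ta,Ma} is the Hopf algebra $H(\Sigma,F,\Omega)$ with basis $[g,x]$, for $g\in P$ and $x\in F$, and structure
\[ [g,x][h,y]=\delta_{g\ra x,h}[g,xy],\qquad \Delta[g,x]=\sum_{ab=g}[a,b\la x]\tens[b,x],\]
\[ 1=\sum_{g}[g,1],\qquad \eps[g,x]=\delta_{g,1},\qquad S[g,x]=[(g\ra x)^{-1},(g\la x)^{-1}].\]
It has dimension $|\Sigma|$. It is semisimple and cosemisimple when the characteristic of $k$ does not divide $|\Sigma|$.

Let $v$ be a nonzero $F$-invariant kernel on $\Omega$ with values in $k$. We define
\[ u_x=\sum_{g\in P}v(o,gxo)\,[g,x],\qquad V_v={\rm span}\{u_x\mid x\in F\}.\]
An $F$-invariant kernel $t$ is freely determined by its values $t(o,xo)$. Hence every element of $M_d(V_v)$ has the form
\[ X_t=\sum_{x\in F}t(o,xo)\,u_x\]
for some $F$-invariant kernel $t$ with values in $M_d(k)$.

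\begin{propos}\label{average}
$V_v$ is a nonzero right coideal of $H=H(\Sigma,F,\Omega)$, and
\[ \rho(X_t)=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\frac{\rank R_\sigma(t)}{d|\Omega|},\qquad R_\sigma(t)=\big(v(\omega,\omega')\,t(\sigma\omega,\sigma\omega')\big)_{\omega,\omega'\in\Omega},\]
where $R_\sigma(t)$ is viewed as a square matrix over $k$ of size $d|\Omega|$.
\end{propos}
\begin{proof}
The coefficient of $[1,x]$ in $u_x$ is $v(o,xo)$, so $V_v\ne0$. Since $bxo=(b\la x)o$ for $b\in P$, we have
\[ \Delta u_x=\sum_{a,b\in P}v(o,a(b\la x)o)\,[a,b\la x]\tens[b,x]=\sum_{b\in P}u_{b\la x}\tens[b,x].\]
Thus $V_v$ is a right coideal.

Next, $H$ is the direct sum over $g\in P$ of the right ideals $[g,1]H$, with bases $\{[g,y]\mid y\in F\}$. We compute
\[ [g,y]u_x=v(o,(g\ra y)xo)\,[g,yx]=v(gyo,gyxo)\,[g,yx],\]
where the second step translates both arguments by $g\la y\in F$. Also $t(o,xo)=t(yo,yxo)$. If we label $[g,y]$ by $\omega=yo$, the matrix of $X_t$ on $([g,1]H)^d$ therefore has entries $v(g\omega,g\omega')t(\omega,\omega')$. Up to a permutation of rows and columns this is $R_{g^{-1}}(t)$. Hence
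\[\dim H^dX_t=\sum_{g\in P}\rank R_g(t).\]
Finally, $R_\sigma(t)$ depends only on the coset $F\sigma$, and $P$ is a set of representatives for these cosets. The formula follows since $|F|=|\Omega|$.
\end{proof}

Thus we have to study entrywise products of two kernels, one invariant under $F$ and the other under a conjugate of $F$. The simplest useful case multiplies an odd function of $b-a$ by a function of $a+b$.

\begin{theorem}\label{small}
Over any field there is a Hopf algebra of dimension $72$ with a $3$-dimensional right coideal consisting of zero divisors. It is semisimple and cosemisimple if the characteristic is not $2$ or $3$.
\end{theorem}
\begin{proof}
Let $\Omega=\Z_3\times\Z_2$, with $o=(0,0)$. Let $\Sigma=S_3\wr\Z_2$ be the group of permutations preserving the partition of $\Omega$ into the two sets $\Z_3\times\{i\}$. It has order $72$ and contains the regular group $F$ of translations. Define $\chi:\Z_3\to k$ by $\chi(0)=0$ and $\chi(\pm1)=\pm1$, and put
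\[ v((a,i),(b,j))=\begin{cases}\chi(b-a)& i\ne j,\\ 0& i=j.\end{cases}\]
The stabiliser $P$ is transitive on $\Z_3\times\{1\}$, so $u_x\ne0$ exactly when $xo\in\Z_3\times\{1\}$. These three elements involve disjoint sets of basis vectors, so $\dim V_v=3$.

Let $\sigma\in\Sigma$ fix each $(a,0)$ and send $(b,1)$ to $(-b,1)$. For an $F$-invariant kernel $t$ with values in $k$, write $\tau_c=t(o,(c,1))$. The rows of $R_\sigma(t)$ labelled by $(a,0)$ vanish in the columns $(b,0)$. In the columns $(b,1)$ they form the matrix
\[ \big(\chi(b-a)\tau_{-a-b}\big)_{a,b\in\Z_3}=\begin{pmatrix}0&\tau_2&-\tau_1\\-\tau_2&0&\tau_0\\ \tau_1&-\tau_0&0\end{pmatrix},\]
whose determinant is zero. So $R_\sigma(t)$ is singular, and $\rho(X_t)<1$ for every $t$ by Proposition~\ref{average}.
\end{proof}

This answers \cite[Question~5.7]{Sk}. By the implication recalled in the introduction, it also shows that the hypothesis of \cite[Lemma~5.6]{Sk} can fail for a semisimple Hopf algebra over $\C$. Corollary~\ref{low} shows that over an infinite field the dimension of the coideal is as small as possible.

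\section{Coideals from a pair of free actions}

To make $\rho$ small we need $R_\sigma(t)$ to have low rank for most $\sigma$. The difficulty is that one group $F$ has to supply the symmetries of $v$ and also to constrain $t$. In this section we give these two tasks to different groups $K$ and $Q$, neither of which has to be transitive.

Our data are a finite group $G$ acting on a finite set $Y$, two subgroups $K,Q\subseteq G$ each acting freely on $Y$, two $K$-orbits $T,T'\subseteq Y$, and a nonzero $K$-invariant function $w:T\times T'\to k$. For $\gamma\in G$ and a kernel $t$ on $Y$ with values in $M_d(k)$, we set
\[ W_\gamma(t)=\big(w(a,b)\,t(\gamma a,\gamma b)\big)_{a\in T,\ b\in T'}.\]
This is a square matrix over $k$ of size $d|K|$. We define
\begin{equation}\label{theta}
\theta_d=\max_{\gamma,t}\frac{\rank W_\gamma(t)}{d|K|},
\end{equation}
where $\gamma$ runs over $G$ and $t$ runs over the $Q$-invariant kernels.

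The proof below rests on the fact that two free actions of a finite group on sets of equal size are isomorphic, as does the permutational product of B.~H.~Neumann \cite{Ne}.

\begin{propos}\label{glue}
Given these data and an integer $\ell\ge1$, let $N=(\ell+2)|G|$. There is an $S_N$-set $\Omega$ on which $S_{N-1}$ acts regularly, and a nonzero right coideal $V$ of $H(S_N,S_{N-1},\Omega)$, such that
\[ \rho(X)\le\frac{\ell\theta_d+2}{\ell+2},\qquad\forall d\ge1,\quad X\in M_d(V).\]
\end{propos}
\begin{proof}
We first construct $\Omega$. Let $E$ be the $G$-set consisting of one copy of $G$, $|K|$ copies of $G/K$ and $\ell|Q|$ copies of $G/Q$. It has $N$ elements and $G$ acts faithfully, so we view $G$ as a subgroup of $\Sigma=\Sym(E)$. Let $*\in E$ be the coset $K$ in one of the copies of $G/K$. Let $F\cong S_{N-1}$ be its stabiliser in $\Sigma$, so that $K\subseteq F$.

The group $\Gamma=G\times\Z_{\ell+2}$ has order $N$. Let $\Omega$ be the set of bijections $\beta:\Gamma\to E$, taken modulo precomposition with the left translations of $\Gamma$. The group $\Sigma$ acts on $\Omega$ by postcomposition. Each class $[\beta]$ has a unique representative with $\beta(1)=*$, so $F$ acts regularly.

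Next we construct a $G$-equivariant map $j:Y\to\Omega$. Since $K$ and $Q$ act freely on $Y$, the stabiliser $G_y$ of a point $y\in Y$ meets every $G$-conjugate of $K$ or $Q$ trivially. Hence $G_y$ acts freely on $E$. It also acts freely on $\Gamma$ by left translation. So there is a $G_y$-equivariant bijection $\beta:\Gamma\to E$, and $G_y$ fixes $[\beta]$. We choose one $y$ in each $G$-orbit of $Y$ and put $j(\gamma y)=\gamma[\beta]$.

As $K\subseteq F$ acts freely on $\Omega$, the map $j$ sends each of $T,T'$ bijectively onto a $K$-orbit. Let $f_1,\dots,f_p$ represent the cosets $F/K$. Then the sets $f_ij(T)$ partition $\Omega$, and so do the sets $f_ij(T')$. We may therefore define
\[ v(f_ij(a),f_{i'}j(b))=\delta_{i,i'}\,w(a,b),\qquad a\in T,\quad b\in T'.\]
This kernel is nonzero. It is $F$-invariant because $F$ permutes the cosets $f_iK$ and $w$ is $K$-invariant. We take $V=V_v$.

Now let $t$ be an $F$-invariant kernel on $\Omega$ with values in $M_d(k)$, and write
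\[ B_\sigma=\big(w(a,b)\,t(\sigma j(a),\sigma j(b))\big)_{a\in T,\ b\in T'}.\]
After permuting its rows and its columns, $R_\sigma(t)$ is the direct sum of the matrices $B_{\sigma f_i}$. Since $|\Omega|=p|K|$, Proposition~\ref{average} becomes
\begin{equation}\label{blocks}
\rho(X_t)=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\frac{\rank B_\sigma}{d|K|}.
\end{equation}

Suppose that $\sigma^{-1}(*)$ lies in one of the $\ell|Q|$ copies of $G/Q$, and write it as $\gamma^{-1}Q$ with $\gamma\in G$. This point is fixed by $\gamma^{-1}Q\gamma$, so $(\sigma\gamma^{-1})Q(\sigma\gamma^{-1})^{-1}\subseteq F$. It follows that
\[ t'(y,y')=t(\sigma\gamma^{-1}j(y),\sigma\gamma^{-1}j(y'))\]
is a $Q$-invariant kernel on $Y$. By equivariance of $j$ we have $B_\sigma=W_\gamma(t')$. Hence the term of (\ref{blocks}) belonging to $\sigma$ is at most $\theta_d$.

As $\sigma$ runs over $\Sigma$, the point $\sigma^{-1}(*)$ is uniformly distributed in $E$. The bound just obtained therefore holds for a proportion $\ell/(\ell+2)$ of the terms. The remaining terms are at most $1$.
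\end{proof}

\section{Exterior multiplication and sharpness of the bound}

It remains to find data with $\theta_1$ close to $\frac12$. Fix $n\ge1$ and let
\[ m=2n+1,\qquad c=\binom mn=\binom m{n+1}.\]
We will arrange that every $W_\gamma(t)$ is built from the maps $\Lambda^nk^m\to\Lambda^{n+1}k^m$ of exterior multiplication by a vector, which are the extremal examples of \cite{DM2}. The basis vectors of these spaces are the two middle levels of an $m$-cube. Translations will force $t$ to take equal values on parallel edges of the cube, while permutations of the coordinates will preserve $w$. The permutations do not act freely, and we correct this in two steps.

For the first step, let
\[ Y_0=\Big\{(z,a)\in\Z_{m+1}^m\times\Z_c\ \Big|\ \sum_iz_i\in\{n,n+1\}\Big\}.\]
We call $\sum_iz_i\in\Z_{m+1}$ the level of $(z,a)$. Let $G_0$ consist of the permutations of $Y_0$ of the form
\begin{equation}\label{gzero}
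(z,a)\mapsto\Big(\pi z+u,\ a+\sum_i\phi_i(z_i)\Big).
\end{equation}
Here $\pi\in S_m$ permutes the coordinates, $u\in\Z_{m+1}^m$ has $\sum_iu_i=0$, and the $\phi_i:\Z_{m+1}\to\Z_c$ are arbitrary functions. Each coordinate of $\pi z+u$ depends on just one coordinate of $z$, so these maps are closed under composition and $G_0$ is a group. It preserves levels.

Let $Q_0\subseteq G_0$ be the subgroup of translations, given by $\pi=1$ and constant $\phi_i$. It acts regularly on each of the two levels. Let $K_0\subseteq G_0$ be the subgroup given by
\[u=0,\qquad \phi_i(0)=\phi_i(1)=0,\quad\forall i.\]
We write $1_I$ for the indicator vector of $I\subseteq\{1,\dots,m\}$, and $y_I=(1_I,0)$. Then
\[ T_0=\{y_I\mid |I|=n\},\qquad T_0'=\{y_J\mid |J|=n+1\}\]
are $K_0$-orbits of size $c$. In particular, $s=|K_0|/c$ is an integer.

The second step replaces every point by $s$ points, as in Sabidussi's passage from vertex-transitive graphs to Cayley graphs \cite{Sa}. We need $T_0$ and $T_0'$ to remain single orbits while the action becomes free everywhere. The coordinate $a$ was included to make this possible.

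\begin{lemma}\label{lift}
The action of $K_0$ on $Y_0$ lifts to a free action on $Y=Y_0\times\Z_s$. The sets $T=T_0\times\Z_s$ and $T'=T_0'\times\Z_s$ are orbits of the lifted action.
\end{lemma}
\begin{proof}
We first check that the orbit of any $(z,a)\in Y_0$ has size divisible by $c$. Suppose that $z=1_I$. Then $|I|$ is $n$ or $n+1$, because $0,\dots,m$ are distinct modulo $m+1$. The coordinate $a$ is constant on the orbit, which has size $c$. Otherwise some $z_i$ is neither $0$ nor $1$, and $\phi_i(z_i)$ can be chosen freely. The orbit is then $(S_mz)\times\Z_c$.

Now take an orbit $K_0/L$, of size $rc$ say. The disjoint union of $r$ copies of $K_0$ is a free $K_0$-set which maps equivariantly onto $K_0/L$. Its fibres have size $r|L|=|K_0|/c=s$. We identify each fibre with $\Z_s$ in any way. Doing this for all orbits gives the lifted action. For $T_0$ and $T_0'$ we have $r=1$, which gives the last statement.
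\end{proof}

We can now specify the data for Section~4. Let $G$ be the group of all permutations of $Y$ of the form
\[ \gamma(y,\beta)=(\gamma_0y,\gamma_y(\beta)),\qquad \gamma_0\in G_0,\quad \gamma_y\in\Sym(\Z_s)\ \text{ for each }y\in Y_0.\]
Let $K\subseteq G$ be the copy of $K_0$ given by Lemma~\ref{lift}, and let $Q=Q_0\times\Z_s$ act by translations. Both act freely on $Y$. We take $T,T'$ as in the lemma.

To define $w$, let $e_1,\dots,e_m$ be the standard basis of $k^m$. Let $e_I$ be the monomial basis of its exterior algebra, and $\langle\ ,\ \rangle$ the bilinear form for which this basis is orthonormal. The group $K$ acts on the exterior algebra through the permutation $\pi$ in (\ref{gzero}). This action preserves the form and the vector $e_1+\cdots+e_m$. Since $T$ and $T'$ are distinct free orbits, we can choose a $K$-equivariant map $\xi$ from $T\cup T'$ to the exterior algebra with
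\[\xi(y_I,\beta)=\pm e_I.\]
To do so, we choose the sign at one point of each orbit and extend by equivariance. We put
\[ w(a,b)=\langle(e_1+\cdots+e_m)\wedge\xi(a),\ \xi(b)\rangle,\qquad a\in T,\quad b\in T'.\]
This function is $K$-invariant. For $a$ over $y_I$ and $b$ over $y_J$, it equals $\pm1$ if $I\subset J$ and $0$ otherwise.

\begin{propos}\label{koszul}
For these data, over any field, the constants (\ref{theta}) obey
\[ \theta_1\le\frac{n+1}{2n+1},\qquad\quad \theta_d<1\quad\text{whenever } d^2\le2n.\]
\end{propos}
\begin{proof}
Let $t$ be a $Q$-invariant kernel on $Y$ with values in $M_d(k)$. The translation group $Q$ is transitive on the points of level $n$. So for $a$ of level $n$ we have $t(a,b)=\tau(b-a)$ for some function $\tau$, the difference being taken in $\Z_{m+1}^m\times\Z_c\times\Z_s$.

Let $\gamma\in G$, with $\gamma_0$ as in (\ref{gzero}). If $|I|=n$ and $i\notin I$, then
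\[ \gamma_0y_{I\cup\{i\}}-\gamma_0y_I=\big(\pi1_{\{i\}},\ \phi_i(1)-\phi_i(0)\big).\]
This depends on $i$ but not on $I$. We call it $\zeta_i$, and write $\tau_i(\beta)=\tau(\zeta_i,\beta)$ for $\beta\in\Z_s$.

We now multiply the rows and columns of $W_\gamma(t)$ by the signs occurring in $\xi$. We also relabel the rows over each $y\in T_0$, and the columns over each $y\in T_0'$, by the permutation $\gamma_y$. This does not change the rank, and the result is
\begin{equation}\label{circulant}
\Big(\sum_{i=1}^m\langle e_i\wedge e_I,e_J\rangle\,\tau_i(\beta'-\beta)\Big)_{(I,\beta),\,(J,\beta')}.
\end{equation}

We will bound the rank of (\ref{circulant}) for arbitrary matrices $\tau_i(\beta)$. Its minors are polynomials with integer coefficients in the entries of these matrices. A bound valid for all complex values therefore holds over every field, and we may assume $k=\C$. The Fourier transform on $\Z_s$ then splits (\ref{circulant}) into a direct sum of $s$ maps of the form
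\begin{equation}\label{wedge}
\Lambda^n\C^m\tens\C^d\to\Lambda^{n+1}\C^m\tens\C^d,\qquad \alpha\tens\psi\mapsto\sum_i(e_i\wedge\alpha)\tens\psi A_i,
\end{equation}
with $A_i\in M_d(\C)$. Both spaces here have dimension $cd$, and $|K|=cs$.

If $d=1$, then (\ref{wedge}) is exterior multiplication by the vector $\sum_iA_ie_i$. Its rank is $0$ or $\binom{2n}n=c(n+1)/(2n+1)$, which gives the first bound.

If $d^2\le2n$, then $\sum_ie_i\tens A_i$ lies in $Z\tens M_d(\C)$ for some hyperplane $Z\subset\C^m$. So (\ref{wedge}) sends $\Lambda^nZ\tens\C^d$ into $\Lambda^{n+1}Z\tens\C^d$. Since $\binom{2n}{n+1}<\binom{2n}n$, it is not injective. This gives the second bound.
\end{proof}

\begin{theorem}\label{sharp}
Let $k$ be any field, $\eta>0$ and $D\ge1$. There is a finite-dimensional Hopf algebra $H$ over $k$, and a nonzero right coideal $V\subseteq H$, such that
\[ \dim Hx<\big(\tfrac12+\eta\big)\dim H,\qquad\forall x\in V,\]
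and such that no matrix in $M_d(V)$ with $d\le D$ is invertible in $M_d(H)$. In characteristic zero, $H$ can be taken semisimple and cosemisimple.
\end{theorem}
\begin{proof}
Choose $n,\ell\ge1$ with $2n\ge D^2$ and $\frac1{4n+2}+\frac2{\ell+2}<\eta$. Apply Proposition~\ref{glue} to the data above. By Proposition~\ref{koszul}, every $x\in V$ has
\[ \rho(x)\le\frac{n+1}{2n+1}+\frac2{\ell+2}<\frac12+\eta.\]
For $d\le D$ we have $\theta_d<1$, so $\rho(X)<1$ for every $X\in M_d(V)$. The last statement holds because $H$ is a bicrossproduct as in Section~3.
\end{proof}

Together with Theorem~\ref{lower}, this proves (\ref{main}). Both conclusions of Theorem~\ref{sharp} pass to nonzero subcoideals, so $V$ can be taken to be a simple comodule.

\appendix
\section{Invertible matrices with entries in a coideal}

Proposition~\ref{noshrink} also shows that Skryabin's question has a positive answer once matrices are allowed. For this we use the following result on spaces of matrices. Let $k$ be infinite, and let $\CX\subseteq M_r(k)$ be a subspace with $\dim\CX(U)\ge\dim U$ for every subspace $U\subseteq k^r$. Then $\CX\tens M_d(k)$ contains an invertible matrix for every $d\ge\max(1,r-1)$. For the existence of some such $d$ see \cite{FR,IQS}. The bound on $d$ is due to Derksen and Makam \cite{DM1,DM2}.

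\begin{propos}
Let $k$ be infinite, $V$ a nonzero one-sided coideal of $H$, and $r$ the largest dimension of a simple $H$-module. Then $M_d(V)$ contains an invertible element of $M_d(H)$ for every $d\ge\max(1,r-1)$.
\end{propos}
\begin{proof}
Let $M$ be a simple module. By Proposition~\ref{noshrink}, the result just quoted applies to the operators by which $V$ acts on $M$. So the elements of $M_d(V)$ acting invertibly on $M^d$ form a nonempty Zariski open set. There are finitely many simple modules and $k$ is infinite, so these open sets have a common point $X$. A composition series of $H$ then shows that $X$ acts invertibly on $H^d$.
\end{proof}

By Theorem~\ref{sharp}, the dependence of $d$ on $H$ cannot be removed.

\begin{thebibliography}{99}

\bibitem{Ba} L. Bartholdi, Amenability of \{Lie, Group and Hopf\} algebras, arXiv:2609.10373.

\bibitem{DM1} H. Derksen and V. Makam, Polynomial degree bounds for matrix semi-invariants, \emph{Adv. Math.} 310 (2017), 44--63.

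\bibitem{DM2} H. Derksen and V. Makam, On non-commutative rank and tensor rank, \emph{Linear Multilinear Algebra} 66 (2018), 1069--1084.

\bibitem{Fl} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{FR} M. Fortin and C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, \emph{S\'em. Lothar. Combin.} 52 (2004), B52f.

\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, Non-commutative Edmonds' problem and matrix semi-invariants, \emph{Comput. Complexity} 26 (2017), 717--763.

\bibitem{Kac} G. I. Kac, Extensions of groups to ring groups, \emph{Math. USSR Sb.} 5 (1968), 451--474.

\bibitem{LS} R. G. Larson and M. E. Sweedler, An associative orthogonal bilinear form for Hopf algebras, \emph{Amer. J. Math.} 91 (1969), 75--94.

\bibitem{Ma} S. Majid, Physics for algebraists: non-commutative and non-cocommutative Hopf algebras by a bicrossproduct construction, \emph{J. Algebra} 130 (1990), 17--64.

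\bibitem{Ne} B. H. Neumann, Permutational products of groups, \emph{J. Austral. Math. Soc.} 1 (1960), 299--310.

\bibitem{Sa} G. Sabidussi, Vertex-transitive graphs, \emph{Monatsh. Math.} 68 (1964), 426--438.

\bibitem{Sk} S. Skryabin, Hopf algebraic homogeneous spaces interpreted rationally: the Abe-Kanno theorem, arXiv:2607.01195.

\bibitem{Ta} M. Takeuchi, Matched pairs of groups and bismash products of Hopf algebras, \emph{Comm. Algebra} 9 (1981), 841--882.

\end{thebibliography}

\end{document}
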